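\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\nuX}{\boldsymbol{\nu}_H}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rmk}[Lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bernstein type theorem in the Heisenberg group]{A short proof of the Bernstein type theorem in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Garofalo and Pauls: a $C^2$ connected $H$-minimal surface in $\Hy^1$ which is a graph over some plane is a vertical plane, or else its seed curves have constant curvature. The proof needs no description of the characteristic locus and no gluing of patches.
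\end{abstract}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}\label{S:intro}

Bernstein's classical theorem says that the only entire minimal graphs in $\R^3$ are planes. In the first Heisenberg group there are many others, such as $t=xy/2$ \cite{P} and $y=xt$ \cite{CHMY1}. Garofalo and Pauls \cite[Theorem C]{GP} found a rigidity which survives: the plane curves that generate such a graph are pieces of lines or circles. The purpose of this paper is to prove their theorem by a short argument, using only calculus and the incidence of straight lines.

We begin with the setting. The Heisenberg group $\Hy^1$ is $\R^3$ with the product
\[
(x,y,t)\circ(x',y',t')=\Big(x+x',\ y+y',\ t+t'+\tfrac12(xy'-x'y)\Big).
\]
Its horizontal subbundle is spanned by the first two of the left-invariant fields
\[
X_1=\partial_x-\frac y2\,\partial_t,\qquad X_2=\partial_y+\frac x2\,\partial_t,\qquad T=\partial_t .
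\]
Let $S\subset\Hy^1$ be a $C^2$ surface, always embedded and without boundary. Its \emph{characteristic locus} $\Sigma$ is the closed subset of $S$ where $X_1$ and $X_2$ are both tangent to $S$. If $\phi$ is a local defining function, then on $S\setminus\Sigma$ the \emph{horizontal Gauss map} and the \emph{$H$-mean curvature} are
\[
\nuX=\bar p\,X_1+\bar q\,X_2,\qquad \mathcal H=X_1\bar p+X_2\bar q,\qquad\text{where }\ (\bar p,\bar q)=\frac{(X_1\phi,X_2\phi)}{|(X_1\phi,X_2\phi)|}.
\]
The surface is \emph{$H$-minimal} if $\mathcal H=0$ on $S\setminus\Sigma$. Left-translations and rotations about the $t$-axis are affine maps which preserve all these notions. Below, $\langle\cdot,\cdot\rangle$ is the Euclidean inner product and $(\zeta_1,\zeta_2)^\perp=(\zeta_2,-\zeta_1)$.

\begin{Def}\label{D:seed}
A \emph{seed curve} of $S$ is an integral curve of the planar field $(\bar p,\bar q)$ associated with a non-characteristic patch $t=h(x,y)$ of $S$. An \emph{extended seed curve} is a $C^1$ unit speed curve $\gamma:I\to\R^2$, with $I$ an interval, such that for some function $h_0$ all the lines
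\begin{equation}\label{rules}
\cL_s(r)=\Big(\gamma(s)+r\gamma'(s)^\perp,\ h_0(s)-\frac r2\langle\gamma(s),\gamma'(s)\rangle\Big),\qquad r\in\R,
\end{equation}
are contained in $S$. The \emph{signed curvature} of $\gamma$ is $\kappa=\langle\gamma'',(\gamma')^\perp\rangle$.
\end{Def}

We need the second notion because in \cite{GP} seed curves are also continued across $\Sigma$. The \emph{generalized seed curve} of \cite[Section 9]{GP} is a collection of extended seed curves with their height functions $h_0$. There, $S$ is said to have \emph{constant curvature} if it is a vertical plane $\alpha x+\beta y=c$, or if $\kappa$ is constant on each curve of the collection.

Let $\pi$ be the Euclidean orthogonal projection onto a plane $P$. We call $S$ a \emph{graph over $P$} if $\pi|_S$ is injective, and an \emph{entire} graph if also $\pi(S)=P$. Tangent planes perpendicular to $P$ are allowed. We call $S$ \emph{complete} if it is closed in $\Hy^1$, or complete in its induced Riemannian metric. In either case,
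\begin{equation}\label{complete}
\text{$S$ contains the endpoints of every open segment that it contains.}
\end{equation}
Entire graphs are closed, since $\pi:S\to P$ is then a homeomorphism by invariance of domain. Here is the main result.

\begin{MThm}[\textbf{of Bernstein type}]\label{T:main}
Let $S$ be a $C^2$ connected $H$-minimal surface which is an entire graph, or more generally a complete graph, over some plane $P$. Then either $S$ is a vertical plane, or $S$ has seed curves and every seed curve, extended or not, has constant signed curvature. In particular, $S$ has constant curvature in the sense of \cite{GP}.
\end{MThm}

Nothing is assumed about $\Sigma$. Completeness is part of the meaning of ``graph'' in \cite[Section 10]{GP}, and it cannot be dropped, as small pieces of the catenoid in \cite[Example 6.3]{GP} show. The analytic content of Theorem \ref{T:main} lies in the following fact, which is also known, see \cite[Section 8]{GP} and \cite{CHMY1}.

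\begin{MThm}\label{T:ext}
Let $S$ be a complete $C^2$ $H$-minimal surface. A horizontal line which is tangent to $S$ at a non-characteristic point is entirely contained in $S$.
\end{MThm}

With a few more lines, which Theorem \ref{T:main} does not require, we recover the list of entire graphs. It is due to Cheng, Hwang, Malchiodi and Yang \cite[Theorem A]{CHMY1} for the $xy$-plane, see also \cite[Theorem D]{GP}, and to Cheng and Hwang \cite[Theorem B]{CH} for a general plane.

\begin{MThm}\label{T:list}
After a left-translation and a rotation about the $t$-axis, a $C^2$ entire $H$-minimal graph over a plane $P$ has one of the equations
\[
t=0,\qquad t=\frac{xy}{2}+f(x),\qquad y=x\,f(t),
\]
for some $f:\R\to\R$. If $P$ is the $xy$-plane, the first two suffice.
\end{MThm}

We close by comparing our proof with the earlier ones. The proof in \cite{GP} starts from a representation theorem which includes a gain of one derivative for seed curves. It then describes $\Sigma$, and glues patches along three kinds of boundary points. The other route combines \cite{CHMY1} with \cite{CH}, and is the closest to ours. Its final step is brief, but it rests on the analysis of $\Sigma$ in \cite[Sections 3 and 4]{CHMY1}. There one proves that $\Sigma$ is locally a point or a $C^1$ curve, and then studies the rules separately in the two cases. That analysis is used both to extend the rules and, in \cite[Proposition 2.1]{CH}, to treat rules which meet. Chiu and Liu \cite{CL} gave a further proof of the classification over the $xy$-plane, based on a Codazzi-like equation, for surfaces of class at least $C^3$.

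We keep two ideas from these works. One is the local ruling by horizontal segments \cite{GP}, \cite{CHMY1}. The other is that disjoint lines in a graph have parallel projections \cite[Lemma 10.2]{GP}, \cite{CH}. Everything else is replaced by two elementary lemmas. Lemma \ref{L:cross} carries a rule through a characteristic point, whatever $\Sigma$ looks like near that point. Lemma \ref{L:three}, a remark about three lines, disposes of rules which meet. The proof of Theorem \ref{T:main} occupies Sections \ref{S:rules}--\ref{S:main} and uses no result from the papers cited.

\section{\textbf{The minimal surface equation and the rules}}\label{S:rules}

A \emph{horizontal line} is an integral curve of $w_1X_1+w_2X_2$, where $w\in\R^2$ is a constant unit vector. The one through $g=(x_0,y_0,t_0)$ is the Euclidean straight line
\begin{equation}\label{line}
r\ \longmapsto\ \Big(x_0+rw_1,\ y_0+rw_2,\ t_0+\frac r2(x_0w_2-y_0w_1)\Big).
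\end{equation}
The horizontal lines through $g$ fill the plane
\[
\Pi_g=g\circ\{t=0\}=\big\{t=t_0+\tfrac12(x_0y-y_0x)\big\}.
\]
If $g\in S\setminus\Sigma$, exactly one of them is tangent to $S$ at $g$. We call it the \emph{rule} at $g$. Its direction is $w=\pm(\bar p,\bar q)^\perp$. The next lemma and its proof are standard, see \cite[(2.23)]{CHMY1} and \cite[Lemma 4.2]{GP}.

\begin{Lem}\label{L:local}
If $S$ is a $C^2$ $H$-minimal surface and $g\in S\setminus\Sigma$, then the rule at $g$ lies in $S\setminus\Sigma$ near $g$.
\end{Lem}

\begin{proof}
In a neighborhood of $g$ in $\Hy^1$, write $(\bar p,\bar q)=(\cos\theta,\sin\theta)$ with $\theta\in C^1$. The $C^1$ field $Z=\sin\theta\,X_1-\cos\theta\,X_2$ satisfies $Z\phi=0$, so its integral curve through $g$ stays in $S\setminus\Sigma$ for a while. On $S$ we have
\[
0=\mathcal H=X_1(\cos\theta)+X_2(\sin\theta)=-Z\theta .
\]
Hence $\theta$ is constant on this curve, which is therefore a piece of a horizontal line.
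\end{proof}

Wherever $T$ is not tangent to $S$, and in particular near each characteristic point, $S$ is locally given by $t=h(x,y)$ with $h\in C^2$. On such a patch we take $\phi=t-h$ and consider the planar field
\begin{equation}\label{V}
V=(a,b)=(X_2\phi,-X_1\phi)=\Big(\frac x2-h_y,\ \frac y2+h_x\Big).
\end{equation}
It is $C^1$, its zeros correspond to the characteristic points, and elsewhere it points along the projected rules. For an $H$-minimal surface it has two properties:
\begin{enumerate}
\item[(i)] $a_x+b_y=1$;
\item[(ii)] if $V$ has no zero on a segment and is parallel to it at one point, then $V$ is parallel to it at every point.
\end{enumerate}
The first is clear from \eqref{V}. For the second, the set where $V$ is parallel to the segment is closed in the segment, and it is open by Lemma \ref{L:local}.

\section{\textbf{Extension of the rules across characteristic points}}\label{S:ext}

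In this section we prove Theorem \ref{T:ext}. The key step concerns planar vector fields only.

\begin{Lem}\label{L:cross}
Let $V=(a,b)$ be a $C^1$ field satisfying {\rm(i)} and {\rm(ii)} on a disc centered at the origin. Suppose that $V(0,0)=0$, that $b(x,0)=0$ for $x\le0$, and that $a(x,0)\ne0$ for negative values of $x$ arbitrarily close to $0$. Then $b(x,0)=0$ and $a(x,0)>0$ for all small $x>0$.
\end{Lem}

\begin{proof}
Where $a\neq0$, let $m=b/a$ be the slope of $V$.

\smallskip
\emph{Step 1: $a_x(0,0)\ge1/2$.} Take $x_0<0$ with $a(x_0,0)\ne0$, and let $c\in(x_0,0]$ be the first zero of $a(\cdot,0)$ to the right of $x_0$. Fix $x$ in the right half of $(x_0,c)$, and $r$ with $0<|r|<c-x$. As $y\downarrow0$, the segment
\[
\text{from }\ (x,y)\ \text{ to }\ \big(x+r,\ y+r\,m(x,y)\big)
\]
converges to a compact piece of $(x_0,c)\times\{0\}$. So for small $y>0$ we have $a\ne0$ on this segment, and $m$ is constant on it by (ii). It cannot meet the $x$-axis, since $m=0$ there and a segment of slope zero stays at height $y$. Thus
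\[
y+r\,m(x,y)>0 .
\]
Dividing by $y$ and letting $y\downarrow0$ gives $1+r\,m_y(x,0)\ge0$. Since $r$ may have either sign, it follows that $|m_y(x,0)|\le1/(c-x)$. At $(x,0)$ we have $b_y=a\,m_y$, so (i) yields
\[
|1-a_x(x,0)|=|b_y(x,0)|\le\frac{|a(x,0)|}{c-x}.
\]
Letting $x\uparrow c$ we find $|1-a_x(c,0)|\le|a_x(c,0)|$, that is, $a_x(c,0)\ge1/2$. Now $x_0$, and with it $c$, can be taken arbitrarily close to $0$. The claim follows from the continuity of $a_x$.

\smallskip
\emph{Step 2: the positive axis is a limit of trajectories.} By Step 1 there are $\epsilon,C>0$ such that $a_x\ge1/4$ and $|a_y|\le C$ on the square $[-2\epsilon,2\epsilon]^2$. In particular $a(x,0)\ge x/4>0$ for $0<x\le\epsilon$. On the other hand $b(x,0)=o(x)$, because $b(\cdot,0)$ is differentiable and vanishes for $x\le0$. Hence
\[
\mu=m(x,0)\longrightarrow0\qquad\text{as }x\downarrow0 .
\]
For small $x>0$, the segment $(x+r,\mu r)$, $0\le r\le\epsilon$, lies in the square, and the derivative of $a$ along it is $a_x+\mu a_y\geq 1/4-C|\mu|>0$. So $a>0$ on the whole segment, and (ii) gives
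\[
b(x+r,\mu r)=\mu\,a(x+r,\mu r),\qquad 0\le r\le\epsilon .
\]
Letting $x\downarrow0$ we obtain $b(r,0)=0$ for $0\le r\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
Let $\cL$ be the rule at a point $\cL(0)\in S\setminus\Sigma$, parameterized as in \eqref{line} in either direction. It suffices to show that
\[
A=\{r\ge0\mid \cL([0,r])\subset S,\ \cL(r)\notin\Sigma\}
\]
is unbounded. We have $0\in A$. If $r\in A$, then $\cL$ is the rule at $\cL(r)$, so by Lemma \ref{L:local} the set $A$ has no largest element. Suppose that $R=\sup A$ is finite. Then $R>0$, and $\cL([0,R])\subset S$ by \eqref{complete}. Since $R\notin A$, the point $\cL(R)$ is characteristic.

After a left-translation and a rotation, $\cL(R+x)=(x,0,0)$. Near the origin $S$ is given by $t=h(x,y)$, with $h(x,0)=0$ for $x\le0$. The field \eqref{V} satisfies $b(x,0)=h_x(x,0)$. It vanishes at the origin, but not at the points $(r-R,0)$ with $r\in A$ close to $R$. Thus Lemma \ref{L:cross} applies, and gives $h_x(x,0)=0$ and $V(x,0)\ne0$ for all small $x>0$. For such $x$ we get $h(x,0)=0$ and $R+x\in A$, a contradiction.
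\end{proof}

\begin{Rmk}
The bound on $m_y$ in Step 1 is the familiar condition that characteristics of Burgers' equation $m_x+mm_y=0$ do not cross. The inequality $a_x\ge1/2$ is a rough form of the alternative $a_x\in\{1/2,1\}$, which is derived for weak solutions from a second order differential equation in \cite[Theorem B]{CHMY2}. Reading off the direction of $V$ near a zero from the Hessian of $h$, as in Step 2, also has precedents in \cite[Section 3]{CHMY1} and \cite[Lemma 8.3]{GP}.

Some use of this Hessian at characteristic points is unavoidable. The $C^{1,1}$ function $h=xy/2+y|y|$ has $V=(-2|y|,y)$, so its rules are straight but turn a corner on the $x$-axis. For examples of this kind see \cite{CHY} and \cite{R}.
\end{Rmk}

\section{\textbf{Seed curves of complete $H$-minimal graphs are lines or circles}}\label{S:main}

The graph hypothesis enters only through the following lemma and the injectivity of $\pi$ on each line in $S$. The lemma involves neither smoothness nor minimality.

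\begin{Lem}\label{L:three}
Let $S\subset\Hy^1$ be a set on which $\pi$ is injective. Then either the horizontal lines contained in $S$ all lie in one plane, or their projections to $P$ have at most two directions.
\end{Lem}

\begin{proof}
Two distinct horizontal lines which meet at $g$ span $\Pi_g$. A horizontal line which meets both of them lies in this plane, for it either passes through $g$ or contains two different points of $\Pi_g$.

By injectivity, a line in $S$ projects onto a line in $P$, and two lines in $S$ whose projections have different directions must meet. Suppose that three horizontal lines in $S$ project to three different directions. They meet pairwise, so by the previous paragraph they lie in a plane $\Pi$, which is spanned by any two of them. Every horizontal line in $S$ meets at least two of the three, and hence lies in $\Pi$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
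If $\gamma$ is a seed curve of a patch $t=h(x,y)$ and $h_0=h\circ\gamma$, then by \eqref{line} the line $\cL_s$ in \eqref{rules} is the rule at $(\gamma(s),h_0(s))$. It lies in $S$ by Theorem \ref{T:ext}. So every seed curve is an extended seed curve.

Now let $\gamma$ be any extended seed curve. The lines $\cL_s\subset S$ are horizontal, and their direction vectors
\begin{equation}\label{tau}
\tau(s)=\Big(\gamma_2',\,-\gamma_1',\,-\tfrac12\langle\gamma,\gamma'\rangle\Big)=\frac{d}{ds}\Big(\gamma_2,\,-\gamma_1,\,-\tfrac14|\gamma|^2\Big)
\end{equation}
depend continuously on $s$. In the first case of Lemma \ref{L:three} the $\cL_s$ lie in one plane. In the second, the direction of the line $\pi(\cL_s)$ is continuous in $s$ and takes at most two values, so it is constant. In both cases all the $\cL_s$ are parallel to a fixed plane. If $n\ne0$ is normal to that plane, then $\langle n,\tau(s)\rangle\equiv0$, and integrating \eqref{tau} gives
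\[
n_1\gamma_2-n_2\gamma_1-\frac{n_3}{4}\,|\gamma|^2=\text{const}.
\]
This is the equation of a line if $n_3=0$, and of a circle otherwise. Since $\gamma$ is $C^1$ and runs along it with unit speed, $\gamma$ is smooth and $\kappa$ is constant.

Suppose finally that $S$ has no seed curve. By (i), any patch $t=h(x,y)$ would contain non-characteristic points, and so would carry a seed curve. Hence $T$ is everywhere tangent to $S$, and $\Sigma=\varnothing$. Following the integral curves of $T$ and using \eqref{complete}, we see that $S$ contains every vertical line that it meets. By Theorem \ref{T:ext} it contains a horizontal line, and therefore the vertical plane through that line. This plane is open and closed in the connected surface $S$, so it equals $S$.
\end{proof}

\section{\textbf{Classification of entire $H$-minimal graphs}}\label{S:list}

\begin{proof}[Proof of Theorem \ref{T:list}]
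By (i), non-characteristic points are dense in $S$. Since $S$ is closed, Theorem \ref{T:ext} and the compactness of the set of directions $w$ in \eqref{line} show that every point of $S$ lies on a horizontal line contained in $S$. If these lines lie in one plane, then $S$ is that plane. A non-vertical plane is some $\Pi_g$ and can be moved to $t=0$, while a vertical plane can be moved to $y=0$.

Otherwise, by Lemma \ref{L:three}, the projections of these lines have at most two directions, and they cover $P$. Those of a single direction already cover $P$. Indeed, if a line $\ell\subset P$ of the first direction is not one of the projections, then each point of $\ell$ lies on a projection of the second direction, and so all lines of the second direction occur.

Let $v$ be normal to $P$. We have found a family of parallel planes, filling $\Hy^1$ and parallel to $v$, each of which meets $S$ exactly in a horizontal line not parallel to $v$. This description is preserved by left-translations and rotations, if $v$ is transformed by their linear parts.

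If the planes are vertical, we rotate them to $x=c$. By \eqref{line} the horizontal lines in $x=c$ are $t=cy/2+\text{const}$, so $S$ is given by $t=xy/2+f(x)$. If they are not vertical, we left-translate them to $t=c$ and rotate $v$ to the direction of the $y$-axis. The horizontal lines in $t=c$ are the lines through $(0,0,c)$, so $S$ is given by $y=xf(t)$. When $P$ is the $xy$-plane, $v$ is vertical, and neither this last case nor a vertical plane $S$ can occur.
\end{proof}

\end{document}
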